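# Minimal $(m,n)$-Dynamical Systems and Simple Quotients of Leavitt Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

### Motivation and Aim

The equation "$m$ copies equal $n$ copies" occurs in dynamics, as a paradoxical decomposition, and in algebra, as an isomorphism of free modules. In both subjects there is a universal object in which the equation holds and has no unexpected consequences. For $1<m<n$ these objects are far from irreducible, and passing to a minimal subsystem or a simple quotient can create new equations. We show that this can be avoided. We begin with the three circles of ideas involved.

#### Type semigroups

The type semigroup of an action on a Cantor space records which clopen sets can be cut up and reassembled into one another. For minimal actions of amenable groups it is almost unperforated [Glasner and Liu, 2026]. For general groups, every countable conical refinement monoid occurs [Wehrung, 2017]. From this one obtains minimal actions with exotic type semigroups [Ara, 2026]. Boldrini and Prasad [2026] obtain topologically free minimal actions of $\mathbb F_\infty$ without dynamical comparison. These constructions have infinitely many transformations at their disposal to enforce minimality.

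#### $(m,n)$-dynamical systems

In an $(m,n)$-dynamical system [Ara, Exel and Katsura, 2013], a space $X$ is divided into $n$ copies of a space $Y$ and also into $m$ copies of $Y$. The only transformations are those given by the two decompositions. Ara and Exel [2014] proved that in the universal such system the class $u=[Y]$ obeys only the relations forced by $mu=nu$. That system has many closed invariant subsets [Ara and Lolk, 2018].

Ara [2026, Open Problem 1] asks whether, for given $1<m<n$, there is a *minimal* $(m,n)$-dynamical system whose type semigroup contains an $(m,n)$-paradoxical element. We answer this affirmatively for all $m$ and $n$, in a strong form: the system is free, the element is $u$ itself, and its multiples satisfy no equation or inequality beyond the forced ones.

#### Leavitt algebras

Let $L_K(m,n)$ be the universal algebra over a field $K$ with an invertible $m\times n$ matrix. Leavitt [1962] showed that it has module type $(m,n)$: its free modules of ranks $k\ne l$ are isomorphic exactly when $k,l\ge m$ and $k\equiv l \pmod{n-m}$. The algebraic counterpart of Ara's problem is to find a simple quotient of $L_K(m,n)$ with the same module type.

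### Structure and Results of the Paper

Section 1 fixes the notation and defines systems of *exact type*. Section 2 constructs systems of exact type without short cycles.

Section 3 contains the main result, Theorem 3.4: **for all $1<m<n$ there is a free minimal $(m,n)$-dynamical system of exact type on Cantor spaces.** It is an inverse limit of spaces of colourings of a tree.

Section 4 shows how little room there is for such an example. In *every* minimal system,
$$(m-1)u+z=(n-1)u+z\qquad\text{for all } z\neq0 .$$
In our example $(m-1)u$ is therefore finite, but becomes infinite when any nonzero element is added. We also show that minimal systems of exact type are necessarily topologically free.

Section 5 applies this to crossed product algebras. Theorem 5.3 states that **over every field, $L_K(m,n)$ has a simple quotient of module type $(m,n)$.**

The facts we need about refinement monoids are collected in Appendix A.

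## 1 Systems and Their Type Semigroups

Throughout, $1<m<n$ are fixed and $\mathbb N=\{0,1,2,\dots\}$. A *Stone space* is a nonempty, compact, metrizable, totally disconnected space. Function spaces $C(\cdot,\mathbb N)$ and $C(\cdot,K)$ consist of locally constant functions.

Monoids are commutative, and $x\le y$ means that $x+z=y$ for some $z$. An element $x$ is *finite* if $x+z=x$ implies $z=0$. An *order-embedding* is an injective homomorphism that reflects $\le$.

### 1.1 Basic Notions

**Definition 1.1 ($(m,n)$-dynamical system).** A *system* consists of Stone spaces $X,Y$ and homeomorphisms $h_1,\dots,h_n,v_1,\dots,v_m$ from $Y$ onto clopen subsets of $X$ such that
$$X=\bigsqcup_{i=1}^n h_i(Y)=\bigsqcup_{j=1}^m v_j(Y).$$
The symbols $h_i,v_j$ are the *ports*, and $\mathcal A$ is the set of ports. For a reduced word $w$ in the free group on $\mathcal A$, let $\theta_w$ be the corresponding composite partial homeomorphism of $X\sqcup Y$, with $\theta_1=\mathrm{id}$. The system is

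1. *minimal* if every orbit is dense;
2. *free* if $\theta_w$ has no fixed point for $w\ne1$;
3. *topologically free* if the fixed point set of $\theta_w$ has empty interior for $w\neq1$.

We view a system as a directed graph with vertex set $Y$ and edge set $X$. The source and range maps are given by $s(h_i(y))=y$ and $r(v_j(y))=y$. Every vertex emits $n$ edges and receives $m$ edges. Walks, cycles and distances in this graph ignore the orientation.

Reduced words correspond to non-backtracking paths in the graph with every edge subdivided. Hence the orbits are the connected components, and the system is free if and only if the graph is a forest.

For a local homeomorphism $p$ between Stone spaces we write $p_*$ for summation over the fibres of $p$.

**Definition and Lemma 1.2 (Type semigroup).** *The type semigroup $T$ of a system is $C(X\sqcup Y,\mathbb N)$ modulo the congruence generated by $1_B\sim1_{a(B)}$, for clopen $B\subseteq Y$ and $a\in\mathcal A$. There is a canonical isomorphism*
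$$T\cong C(Y,\mathbb N)\,\big/\,\big(s_*\varphi\sim r_*\varphi:\ \varphi\in C(X,\mathbb N)\big).\tag{1.1}$$
*The element $u=[1_Y]$ satisfies $nu=mu$.*

*Proof.* In $T$, every $\varphi\in C(X,\mathbb N)$ is equivalent to both $s_*\varphi$ and $r_*\varphi$. So the inclusion of $C(Y,\mathbb N)$ and the map $f\mapsto f|_Y+s_*(f|_X)$ induce mutually inverse homomorphisms. Finally, $s_*1_X=n1_Y$ and $r_*1_X=m1_Y$. ∎

**Definition 1.3 (Exact type).** Let $\Lambda=\langle\lambda\mid m\lambda=n\lambda\rangle$. A system has *exact type* if the homomorphism $\Lambda\to T$, $\lambda\mapsto u$, is an order-embedding. Explicitly, for all $k,l\in\mathbb N$,
$$ku=lu\iff k=l,\ \text{ or }\ k,l\ge m\text{ and }k\equiv l\!\!\pmod{n-m},$$
$$ku\le lu\iff k\le l\ \text{ or }\ l\ge m .$$

**Example 1.4 (A minimal system that is not of exact type).** Let $Y=\{1,\dots,n-m+1\}^{\mathbb N}$. Draw an edge from $y$ to each concatenation $iy$, and attach $m-1$ loops to every vertex. This is a minimal system. Applying (1.1) to the edges of the first kind gives $u=(n-m+1)u$.

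### 1.2 Coverings

**Definition and Lemma 1.5 (Covering).** *A covering $p\colon(X,Y)\to(X',Y')$ is a pair of continuous maps $X\to X'$ and $Y\to Y'$ that commute with $s$ and $r$ and restrict to bijections*
$$s^{-1}(y)\to s^{-1}(p(y)),\qquad r^{-1}(y)\to r^{-1}(p(y))$$
*for all $y\in Y$. It need not respect the ports or be surjective. If $(X,Y)$ has exact type, then so does $(X',Y')$.*

*Proof.* We have $s_*(\varphi\circ p)=(s_*\varphi)\circ p$, and likewise for $r$. By (1.1), pullback gives a homomorphism $T'\to T$ sending $u'$ to $u$. If the composite $\Lambda\to T'\to T$ is an order-embedding, so is its first factor. ∎

**Lemma 1.6 (Inverse limits).** *Let $(X_1,Y_1)\leftarrow(X_2,Y_2)\leftarrow\cdots$ be a sequence of coverings. The inverse limit $(X,Y)$ is a system, with ports pulled back from $(X_1,Y_1)$. If every $(X_k,Y_k)$ has exact type, then so does $(X,Y)$.*

*Proof.* The limits are Stone spaces, and the projections are bijective on the fibres of $s$ and $r$. Hence $s$ maps the clopen set $\{x\in X:x_1\in h_i(Y_1)\}$ continuously and bijectively onto $Y$. Its inverse defines $h_i$. We define $v_j$ in the same way using $r$.

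By (1.1), an equation or inequality between two multiples of $u$ is witnessed by finitely many locally constant functions on $X$ and $Y$. They satisfy finitely many identities built from addition, $s_*$ and $r_*$. By compactness, all these functions are pulled back from one level. Again by compactness, the identities hold after pulling back to some later finite level. The equation or inequality then holds at that level, and therefore in $\Lambda$. ∎

## 2 Systems of Large Girth

In this section we remove short cycles from a system without creating new relations between the multiples of $u$. The relations are controlled by an invariant measure with values in a monoid, as in [Wehrung, 2017] and [Boldrini and Prasad, 2026].

### 2.1 Systems with an Invariant Measure

By Lemma A.3, $\Lambda$ order-embeds in a countable conical refinement monoid $M$ in which every element is divisible by $2$. By Theorem A.4, there is a Stone space $Y$ with an $M$-valued V-measure $\mu$ such that $\mu(Y)=\lambda$.

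We call $(y,a)\in Y\times\mathcal A$ a *half-edge at the vertex $y$*, and put
$$E_h=Y\times\{h_1,\dots,h_n\},\qquad E_v=Y\times\{v_1,\dots,v_m\}.$$
Extend $\mu$ additively to $Y\times\mathcal A$. Since $M$ has refinement, the extension is again a V-measure.

Let $\mathcal I$ be the set of $\mu$-preserving involutive homeomorphisms of $Y\times\mathcal A$ that exchange $E_h$ and $E_v$. Fix a metric on $Y$, and give $\mathcal I$ the topology of uniform convergence.

**Lemma 2.1 (Measured systems have exact type).** *The set $\mathcal I$ is nonempty. For each $\iota\in\mathcal I$, the formulas*
$$X=E_h,\qquad h_i(y)=(y,h_i),\qquad v_j(y)=\iota(y,v_j)$$
*define a system of exact type.*

*Proof.* Since $\mu(E_h)=n\lambda=m\lambda=\mu(E_v)$, Theorem A.4 gives an element of $\mathcal I$. For clopen $C\subseteq X$,
$$\int s_*1_C\,d\mu=\mu(C)=\mu(\iota C)=\int r_*1_C\,d\mu .$$
So integration defines a homomorphism $T\to M$ with $u\mapsto\lambda$. Since $\Lambda\to M$ is an order-embedding, so is $\Lambda\to T$. ∎

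### 2.2 Removing Short Cycles

An *$\iota$-walk* of length $l\geq1$ is a sequence of half-edges $p_1,\dots,p_l$ such that $p_{t+1}$ and $\iota(p_t)$ are at the same vertex for $t<l$. It starts at the vertex of $p_1$ and ends at the vertex of $\iota(p_l)$.

The walk is *non-backtracking* if $p_{t+1}\ne\iota(p_t)$ for $t<l$. It is a *circuit* if both conditions also hold for $t=l$, with $p_{l+1}=p_1$. Every cycle gives a circuit, and every closed non-backtracking walk contains a cycle.

The condition "same vertex, different port" is closed. Hence limits of non-backtracking walks, or of circuits, are again of the same kind, even when $\iota$ varies.

**Proposition 2.2 (Exact type and large girth).** *For every $g$ there is a system of exact type with no cycle of length at most $g$.*

*Proof.* Let $l\geq1$, and suppose that $\iota\in\mathcal I$ has no circuit of length less than $l$. We find an element of $\mathcal I$ with no circuit of length at most $l$. Induction and Lemma 2.1 then finish the proof.

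*Step 1: localization.* By compactness, there are $\delta>0$ and an open neighbourhood $\mathcal N$ of $\iota$ with the following property. For $\iota'\in\mathcal N$, the two ends of any non-backtracking $\iota'$-walk of length less than $l$ are at distance greater than $\delta$ in $Y$.

Partition $E_h$ into finitely many clopen sets of the form $W=W_0\times\{h_i\}$ with $\operatorname{diam}W_0<\delta$. Let $\mathcal N_W$ be the set of $\iota'\in\mathcal N$ having no circuit of length $l$ with $p_1\in W$. This set is open, by compactness.

After reversal and rotation if necessary, every circuit has $p_1\in E_h$. It is therefore enough to show that each $\mathcal N_W$ is dense in $\mathcal N$.

*Step 2: a small homeomorphism.* Fix $W$ and $\iota'\in\mathcal N$. We claim that there are $\mu$-preserving homeomorphisms $\tau$ of $W$, arbitrarily close to the identity, such that

$$\text{for all }q\in W,\text{ no }\iota'\text{-walk of length }l\text{ beginning with }q\text{ ends at the vertex of }\tau(q).\tag{2.1}$$

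Put $b=(m+n)^l$, and choose a power of two $N\ge2b$. Partition $W$ into clopen sets of small diameter. We define $\tau$ on each of them separately. By divisibility and Theorem A.4, such a set is the disjoint union of the images of $N$ measure-preserving clopen embeddings $q_1,\dots,q_N$ of a Stone space $B$.

For $z\in B$, call a pair $(t,t')$ *forbidden* if some $\iota'$-walk of length $l$ beginning with $q_t(z)$ ends at the vertex of $q_{t'}(z)$. The half-edges $q_t(z)$ have the same port, so their vertices are distinct. Hence each $t$, and each $t'$, belongs to at most $b$ forbidden pairs.

The allowed pairs thus form a bipartite graph on $N+N$ vertices with minimum degree at least $N/2$. By Hall's theorem, there is a permutation $\sigma_z$ such that every pair $(t,\sigma_z(t))$ is allowed.

For a fixed sequence of ports, the end of a walk depends continuously on its start. So being allowed is an open condition on $z$, and we may choose $z\mapsto\sigma_z$ locally constant. Then $\tau(q_t(z))=q_{\sigma_z(t)}(z)$ defines the required homeomorphism.

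*Step 3: the perturbation.* Extend $\tau$ by the identity outside $W$, and put $\iota''=\tau\iota'\tau^{-1}$. For small $\tau$, this lies in $\mathcal N$ and is as close to $\iota'$ as we wish.

Suppose that $p_1,\dots,p_l$ is an $\iota''$-circuit with $p_1\in W$, and let $y$ be the vertex of $p_1$. The other vertices of the circuit are more than $\delta$ away from $y$, so they lie outside $W_0$. The half-edge $\iota''(p_l)$ is at $y$, but its port differs from that of $p_1$. Thus $p_1$ is the only one of the half-edges $p_t,\iota''(p_t)$ that lies in $W$.

It follows that $\iota''(p_t)=\iota'(p_t)$ for $t\ge2$, and that $\iota''(p_1)=\iota'(q)$ for $q=\tau^{-1}(p_1)$. So $q,p_2,\dots,p_l$ is an $\iota'$-walk ending at $y$, which is the vertex of $\tau(q)$. This contradicts (2.1). Hence $\iota''\in\mathcal N_W$. ∎

## 3 Construction of the Minimal System

We now pass to spaces of colourings. They inherit exact type from Section 2, and they are flexible enough that prescribed patterns can be written into them.

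The greedy colouring arguments are those of Kechris, Solecki and Todorcevic [1999]. Obtaining minimality by inserting patterns at sparse markers is a known method for subshifts over groups; see [Gao, Jackson and Seward, 2016] and [Frisch and Tamuz, 2017]. Here the insertion must be carried out by a local rule, because that is what preserves exact type.

### 3.1 Colourings of the Oriented Tree

Let $\mathbb T$ be the oriented tree in which every vertex emits $n$ edges and receives $m$ edges. Fix a vertex $o$, and write $B(x,R)$ for the ball of radius $R$ about $x$. All isomorphisms preserve orientation. Every isomorphism $B(x,R)\to B(x',R)$ extends to an automorphism of $\mathbb T$.

**Definition 3.1 (The colouring system $\mathcal C(d)$).** Let $d\ge2$, and let $q(d)$ be the number of vertices of $B(o,d)$. A *$d$-colouring* assigns to the vertices of $\mathbb T$ colours in $\{1,\dots,q(d)\}$ so that distinct vertices at distance at most $d$ have different colours. An *$R$-pattern* is the isomorphism class of the restriction of a $d$-colouring to a ball of radius $R$.

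The vertices of $\mathcal C(d)$ are the isomorphism classes $[c,x]$ of $d$-colourings with a marked vertex. Its edges are the classes $[c,e]$ with a marked edge. Both sets are topologized by the patterns around the mark.

The port $h_i$ marks the edge from $x$ to the out-neighbour with the $i$-th smallest colour. The port $v_j$ marks the edge to $x$ from the in-neighbour with the $j$-th smallest colour.

The neighbours of a vertex have distinct colours, so an isomorphism between two coloured balls is unique if it exists. Hence the vertex and edge spaces are inverse limits of finite sets of patterns, and $\mathcal C(d)$ is a system.

A vertex has $q(d)-1$ other vertices within distance $d$. Therefore **every partial $d$-colouring can be extended greedily**.

**Lemma 3.2 (Exact type of $\mathcal C(d)$).** *Each $\mathcal C(d)$ has exact type.*

*Proof.* By Proposition 2.2, choose a system $(X,Y)$ of exact type with no cycle of length at most $d$. Call two of its vertices *close* if a non-backtracking walk of length between $1$ and $d$ joins them. No vertex is close to itself, and each vertex is close to at most $q(d)-1$ others.

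By compactness, $Y$ has a finite clopen partition in which no cell contains two close vertices. Treat the cells one after another, giving each vertex the least colour not yet used on a vertex close to it. This yields a locally constant map $\kappa\colon Y\to\{1,\dots,q(d)\}$ that separates close vertices.

The universal cover of each component is $\mathbb T$, and $\kappa$ lifts to a $d$-colouring $c$ of it. Send each vertex or edge to the class of $c$ marked at any of its lifts. For each $R$, the resulting $R$-pattern is locally constant, so this map is continuous. It is a covering $(X,Y)\to\mathcal C(d)$, and Lemma 1.5 applies. ∎

### 3.2 Local Rules

A *local rule of radius $\rho$* is a map $\Gamma$ from $d'$-colourings to $d$-colourings with two properties: it commutes with the automorphisms of $\mathbb T$, and $(\Gamma c)(x)$ depends only on the restriction of $c$ to $B(x,\rho)$. It induces a covering $\mathcal C(d')\to\mathcal C(d)$ by $[c,x]\mapsto[\Gamma c,x]$, and similarly on edges.

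**Lemma 3.3 (Inserting all patterns).** *Let $d\ge2$ and $R\geq1$. There are $d'>d$ and a local rule $\Gamma$ from $d'$-colourings to $d$-colourings such that every $\Gamma c$ contains every $R$-pattern of $\mathcal C(d)$.*

*Proof.* There are finitely many $R$-patterns. Place them on balls of $\mathbb T$ at mutual distance greater than $d$, and choose $L$ so that all these balls lie in $B(o,L)$. Extend greedily to a $d$-colouring $c_*$ of $B(o,L)$. Fix a linear order on the vertices of $B(o,L)$, and put $d'=2L+d$.

Given a $d'$-colouring $c$, we define $\Gamma c$ in three steps.

1. *Markers.* For $t=1,\dots,q(d')$ in turn, declare a vertex of $c$-colour $t$ a marker if no earlier marker lies within distance $d'$. The set of markers is nonempty, and distinct markers are more than $d'$ apart.

2. *Insertion.* For a marker $x$, define an isomorphism $B(o,L)\to B(x,L)$ outwards from the centre. At each vertex, match the not yet matched out-neighbours in increasing order, and likewise the in-neighbours. Use the fixed order on $B(o,L)$ and the order of the $c$-colours on $B(x,L)$. Transport $c_*$ along this isomorphism. The balls about distinct markers are more than $d$ apart, so the result is a partial $d$-colouring.

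3. *Completion.* For $t=1,\dots,q(d')$ in turn, give each remaining vertex of $c$-colour $t$ the least new colour not yet used within distance $d$. Vertices treated at the same time are more than $d$ apart, so no conflict arises.

Each step commutes with automorphisms and consists of finitely many rounds of bounded range. So $\Gamma$ is a local rule. Every $\Gamma c$ contains a copy of $c_*$. ∎

### 3.3 The Limit System

**Theorem 3.4 (Free minimal systems of exact type).** *For all $1<m<n$ there is a free minimal $(m,n)$-dynamical system of exact type in which $X$ and $Y$ are Cantor spaces. In its type semigroup $mu=nu$, while $ku$ is finite for every $k<m$.*

*Proof.* Put $d_1=2$. Suppose that $d_1,\dots,d_k$ have been chosen, together with local rules $\Gamma_j$ of radius $\rho_j$ from $d_{j+1}$-colourings to $d_j$-colourings for $j<k$. Apply Lemma 3.3 with
$$d=d_k,\qquad R=R_k:=k+\rho_1+\dots+\rho_{k-1}$$
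to obtain $d_{k+1}$ and $\Gamma_k$.

Let $(X,Y)$ be the inverse limit of the systems $\mathcal C(d_k)$. By Lemmas 3.2 and 1.6, it has exact type.

Every $y\in Y$ can be written as $([c_k,o])_k$ with $c_k=\Gamma_kc_{k+1}$. To see this, choose the representatives successively and adjust each by an automorphism fixing $o$. The map $x\mapsto([c_k,x])_k$ is then a graph covering from $\mathbb T$ onto the component of $y$.

*Freeness.* If $x\neq x'$, then $c_k(x)\neq c_k(x')$ as soon as $d_k$ is at least their distance. So the graph covering is injective, and every component is a tree.

*Minimality.* Let $y=([c_k,o])_k$ and $y'=([c'_k,o])_k$. Since $c'_k=\Gamma_kc'_{k+1}$, there is a vertex $x_k$ at which $c'_k$ shows the same $R_k$-pattern as $c_k$ shows at $o$. Apply $\Gamma_{k-1},\dots,\Gamma_1$ in turn. By the choice of $R_k$, for each $j\le k$ the colouring $c'_j$ shows at $x_k$ the same $k$-pattern as $c_j$ shows at $o$.

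The vertices $([c'_j,x_k])_j$ lie in the component of $y'$, and they therefore converge to $y$ as $k\to\infty$. Thus every orbit is dense in $Y$, and hence also in $X=\bigcup_i h_i(Y)$. A minimal system with infinite orbits has no isolated points, so $X$ and $Y$ are Cantor spaces.

*Finiteness.* Suppose that $ku+z=ku$ with $z\ne0$. By minimality and compactness, $u\le Nz$ for some $N$. Then
$$(k+1)u\le ku+Nz=ku,$$
and exact type forces $k\ge m$. ∎

## 4 The Threshold in a Minimal System

We now determine what minimality alone implies about $(m-1)u$. The argument contracts a forest, as in the induction formula for cost [Gaboriau, 2000], with the type semigroup in place of an invariant measure.

**Definition 4.1 (Clopen forest).** Let $U\subseteq Y$ be clopen. A *clopen forest with root set $U$* is a continuous injection $e\colon Y\setminus U\to X$ with the following properties. The vertex $y$ is one end of $e(y)$, and the other end is called the *parent* of $y$. Passing repeatedly to the parent leads to $U$ in a bounded number of steps.

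We write $F=e(Y\setminus U)$, and $\pi\colon Y\to U$ for the map sending a vertex to its root.

Locally, $e$ agrees with a port. Hence $F$ is clopen and $\pi$ is a local homeomorphism.

In a minimal system, every nonempty clopen $U\subseteq Y$ is the root set of a clopen forest. Indeed, the graph distance to $U$ is bounded and locally constant. One takes for $e(y)$ the edge at the first port of $y$ that leads closer to $U$.

**Lemma 4.2 (Contraction).** *Let $e$ be a clopen forest with root set $U$.*

1. *We have $(m-1)u+[1_U]=(n-1)u+[1_U]$.*
2. *Suppose that $C\subseteq X\setminus F$ is clopen, that $\pi s=\pi r$ on $C$, and that $\pi s\colon C\to U$ is bijective. Then $(m-1)u=(n-1)u$.*

*Proof.* By (1.1), moving a function from the vertices to their parents does not change its class. Hence $[\pi_*f]=[f]$ for $f\in C(Y,\mathbb N)$. Put $N=\pi_*1_Y$, so that $[N]=u$.

The tree with root $y$ has $N(y)$ vertices and $N(y)-1$ edges. Therefore
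$$(\pi s)_*1_F=(\pi r)_*1_F=N-1_U .$$
We also have $(\pi s)_*1_X=nN$ and $(\pi r)_*1_X=mN$. For $\varphi=1_{X\setminus F}$, subtracting these functions gives
$$(\pi s)_*\varphi=(n-1)N+1_U,\qquad(\pi r)_*\varphi=(m-1)N+1_U .$$
The left-hand sides have the same class in $T$, which proves (1). For (2), take $\varphi=1_{X\setminus(F\cup C)}$. This removes $1_U$ from both right-hand sides. ∎

**Theorem 4.3 (Threshold).** *In every minimal system the following hold.*

1. *For all nonzero $z\in T$, we have $(m-1)u+z=(n-1)u+z$.*
2. *If the system is not topologically free, then $(m-1)u=(n-1)u$.*

*In particular, every minimal system of exact type is topologically free.*

*Proof.* A nonzero $z$ has the form $[1_U]+z'$ with $U\subseteq Y$ nonempty and clopen. So (1) follows from Lemma 4.2.

For (2), choose a shortest reduced word $w\ne1$ such that $\theta_w$ fixes a nonempty open set $O$ pointwise. Let $2l$ be its length. Applying its letters to $\xi\in O$ gives a path $\xi=\xi_0,\xi_1,\dots,\xi_{2l}=\xi$.

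The nontrivial proper subwords of $w$ have nowhere dense fixed point sets. We can therefore choose $\xi$ so that $\xi_0,\dots,\xi_{2l-1}$ are distinct. The images of a small clopen neighbourhood of $\xi$ along this path are then pairwise disjoint.

After a cyclic relabelling, these images are
$$U_0,\ C_1,\ U_1,\ \dots,\ U_{l-1},\ C_l,$$
with $U_j\subseteq Y$ and $C_j\subseteq X$. The edges in $C_j$ join corresponding points of $U_{j-1}$ and $U_j$, where $U_l=U_0$. For $l=1$ they are loops, because $w$ is reduced.

Take a clopen forest with root set $\bigcup_jU_j$. It contains no edge of any $C_j$, since those edges have both ends in the root set. Adding $C_1,\dots,C_{l-1}$ gives a clopen forest with root set $U_0$. Now Lemma 4.2(2) applies with $C=C_l$. ∎

**Corollary 4.4 (A maximal finite element).** *In the system of Theorem 3.4, the element $(m-1)u$ is finite, and $(m-1)u+z$ dominates every element of $T$ whenever $z\ne0$.*

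*Proof.* By Theorem 4.3, $(m-1)u+z$ absorbs $(n-m)u$, and hence all its multiples. Every element of $T$ lies below such a multiple. ∎

## 5 Crossed Product Algebras

In this section we translate the results into ring theory. Let $K$ be any field.

**Definition 5.1 (The algebra of a system).** Let $A$ be the unital $K$-algebra generated by the unital algebra $C(X\sqcup Y,K)$ and elements $t_a,t_a^*$ for $a\in\mathcal A$, subject to
$$t_a=t_a1_Y,\qquad t_a^*=1_Yt_a^*,\qquad t_a^*t_a=1_Y,\qquad t_at_a^*=1_{a(Y)},\qquad t_a1_B=1_{a(B)}t_a$$
for all clopen $B\subseteq Y$.

This presents the algebraic crossed product of the partial action $\theta$, but we use only the presentation. Write $\mathcal V(A)$ for the monoid of isomorphism classes of finitely generated projective $A$-modules.

We need the following theorem of Bergman [1974, Theorem 5.2]. If one universally adjoins to a $K$-algebra an isomorphism between two nonzero finitely generated projective modules $P$ and $Q$, then $\mathcal V$ changes exactly by imposing the relation $[P]=[Q]$.

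Part (1) of the next proposition follows the method that Ara and Exel [2014] use for universal systems. Part (2) is the usual simplicity argument, as in [Gonçalves, Öinert and Royer, 2014].

**Proposition 5.2 (Projective modules and simplicity).**

1. *There is an isomorphism $\mathcal V(A)\cong T$ sending $[1_YA]$ to $u$.*
2. *If the system is minimal and topologically free, then $A$ is simple.*

*Proof.* (1) Choose successively finer clopen partitions $\mathcal P_k$ of $Y$ and $\mathcal Q_k$ of $X\sqcup Y$ that generate the topologies. Arrange that $P$ and $a(P)$ are unions of cells of $\mathcal Q_k$ for all $P\in\mathcal P_k$ and $a\in\mathcal A$.

Let $A_k$ be obtained from $K^{\mathcal Q_k}$ by adjoining, for each $P$ and $a$, a universal isomorphism $t_{a,P}$ between the projective modules given by $1_P$ and $1_{a(P)}$. By Bergman's theorem,
$$\mathcal V(A_k)=\mathbb N^{\mathcal Q_k}\big/\big(1_P\sim1_{a(P)}\big).$$
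Map $A_k$ to $A_{k+1}$ by sending $t_{a,P}$ to the sum of the $t_{a,P'}$ over the cells $P'\subseteq P$. The assignments $t_{a,P}\mapsto t_a1_P$ and $t_a\mapsto\sum_Pt_{a,P}$ identify $\varinjlim A_k$ with $A$. Since $\mathcal V$ commutes with direct limits, $\mathcal V(A)\cong T$. In particular, $A\ne0$.

(2) For a reduced word $w$, let $t_w$ be the corresponding product, where $t_{a^{-1}}=t_a^*$. The relations show that every element of $A$ is a finite sum $\sum_wf_wt_w$, with $f_w$ supported in the range of $\theta_w$.

Let $I$ be a nonzero ideal. Multiplying a nonzero element of $I$ on the right by a suitable $t_{w^{-1}}$, we obtain such a sum $b\in I$ with $f_1\ne0$. By topological freeness, there is a nonempty clopen set $U$ on which $f_1$ is a nonzero constant and which is disjoint from its images under the finitely many $\theta_w$, $w\ne1$, that occur in $b$.

Then $1_Ub1_U$ is a nonzero scalar multiple of $1_U$, so $1_U\in I$. Conjugating by the $t_w$ shows that $I$ contains the indicator functions of all translates of $U$. Finitely many of these translates cover $X\sqcup Y$, so $1\in I$. ∎

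**Theorem 5.3 (Simple quotients of Leavitt algebras).** *For every field $K$ and all $1<m<n$, the algebra $L_K(m,n)$ has a simple quotient $R$ with the following properties.*

1. *$R$ has module type $(m,n)$.*
2. *$M_k(R)$ is directly finite for $1\le k<m$.*
3. *$R^{m-1}\oplus P\cong R^{n-1}\oplus P$ for every nonzero finitely generated projective module $P$.*

*Proof.* Start with the system of Theorem 3.4. Let $\mathcal B$ be the smallest Boolean algebra of clopen subsets of $X\sqcup Y$ that contains $Y$ and is closed under $B\mapsto a(B\cap Y)$ and $B\mapsto a^{-1}(B)$ for all $a\in\mathcal A$.

The Stone dual of $\mathcal B$ carries a system, and the quotient map onto it is a surjective covering that respects the ports. This factor is minimal. It has exact type by Lemma 1.5, and it is therefore topologically free by Theorem 4.3.

From now on, $(X,Y)$ denotes the factor and $A$ its algebra. By Proposition 5.2, $A$ is simple. The corner $R=1_YA1_Y$ is then simple and Morita equivalent to $A$. Thus $\mathcal V(R)\cong T$, with $[R]$ corresponding to $u$.

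Property (1) follows from exact type. Property (2) follows from the last step of the proof of Theorem 3.4, which used only minimality and exact type. Property (3) is Theorem 4.3(1).

It remains to show that $R$ is a quotient of $L_K(m,n)$. The elements
$$x_{ji}=t_{v_j}^*t_{h_i},\qquad y_{ij}=t_{h_i}^*t_{v_j}$$
form mutually inverse $m\times n$ and $n\times m$ matrices over $R$. They define a homomorphism $L_K(m,n)\to R$.

By the choice of $\mathcal B$, the elements $t_a$ and $t_a^*$ generate all indicator functions of clopen sets, and hence all of $A$. Since $t_at_b=0=t_a^*t_b^*$, the corner $R$ is spanned by products of elements $t_a^*t_b$. Each of these is $0$, $1_Y$, some $x_{ji}$ or some $y_{ij}$. So the homomorphism is surjective. ∎

## Outlook

The results suggest three further questions.

1. Which pairs $(T,u)$ arise from minimal $(m,n)$-dynamical systems? Theorem 4.3 gives a necessary condition on $u$ that has no counterpart for general minimal actions.
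2. Is every countable simple conical refinement monoid the type semigroup of a minimal action of a *finitely generated* group?
3. Can the monoid of Corollary 4.4 be realized by a von Neumann regular ring? Its maximal finite element makes it a concrete test case for the realization problem surveyed in [Ara, 2009].

## Appendix A: Refinement Monoids and Measures

**Definition A.1 (Refinement monoid, V-measure).** A monoid $M$ is *conical* if $x+y=0$ implies $x=y=0$. It has *refinement* if, whenever $x_1+x_2=y_1+y_2$, there are elements $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$.

An $M$-valued *V-measure* on a Stone space is a finitely additive map $\mu$ on the clopen sets with two properties:

1. $\mu(B)=0$ if and only if $B=\emptyset$.
2. If $\mu(B)=x+y$, then $B$ is a disjoint union of clopen sets of measures $x$ and $y$.

**Theorem A.2 (Embedding theorem, [Wehrung, 1998]; see also [Ara, 2009, Section 1]).** *Every countable conical monoid order-embeds in a countable conical refinement monoid.*

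**Lemma A.3 (Divisible extension).** *The refinement monoid in Theorem A.2 can be chosen so that every element is divisible by $2$.*

*Proof.* Let $M$ be conical and let $a\in M$ be nonzero. On $M\times\{0,1\}$ define
$$(x,\varepsilon)+(y,\varepsilon')=\big(x+y+\varepsilon\varepsilon'a,\ \varepsilon+\varepsilon'\bmod2\big).$$
This is a conical monoid, the map $x\mapsto(x,0)$ is an order-embedding, and $(a,0)=2(0,1)$. Countably many such steps halve all elements of a given countable conical monoid. Alternate this construction with Theorem A.2, and take the union of the resulting chain. ∎

**Theorem A.4 (Existence and uniqueness of V-measures, [Dobbertin, 1983]; see [Wehrung, 2017, Chapter 4]).** *Let $M$ be a countable conical refinement monoid, and let $x\in M$ be nonzero. There is a Stone space with an $M$-valued V-measure of total mass $x$. Between any two such spaces there is a measure-preserving homeomorphism.*

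The uniqueness statement is Vaught's back-and-forth theorem. It applies in particular to two clopen subsets of equal nonzero measure.

## Bibliography

**[Ara, 2009]** P. Ara: *The realization problem for von Neumann regular rings.* In: Ring Theory 2007, World Scientific, 2009. arXiv:0802.1872.

**[Ara, 2026]** P. Ara: *An introduction to separated graphs and their type semigroups.* arXiv:2604.18304.

**[Ara and Exel, 2014]** P. Ara, R. Exel: *Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions.* Adv. Math. 252 (2014), 748–804.

**[Ara, Exel and Katsura, 2013]** P. Ara, R. Exel, T. Katsura: *Dynamical systems of type $(m,n)$ and their C\*-algebras.* Ergodic Theory Dynam. Systems 33 (2013), 1291–1325.

**[Ara and Lolk, 2018]** P. Ara, M. Lolk: *Convex subshifts, separated Bratteli diagrams, and ideal structure of tame separated graph algebras.* Adv. Math. 328 (2018), 367–435.

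**[Bergman, 1974]** G. M. Bergman: *Coproducts and some universal ring constructions.* Trans. Amer. Math. Soc. 200 (1974), 33–88.

**[Boldrini and Prasad, 2026]** P. Boldrini, A. Prasad: *Topologically free minimal actions without dynamical comparison.* arXiv:2607.01896.

**[Dobbertin, 1983]** H. Dobbertin: *Refinement monoids, Vaught monoids, and Boolean algebras.* Math. Ann. 265 (1983), 473–487.

**[Frisch and Tamuz, 2017]** J. Frisch, O. Tamuz: *Symbolic dynamics on amenable groups: the entropy of generic shifts.* Ergodic Theory Dynam. Systems 37 (2017), 1187–1210.

**[Gaboriau, 2000]** D. Gaboriau: *Coût des relations d'équivalence et des groupes.* Invent. Math. 139 (2000), 41–98.

**[Gao, Jackson and Seward, 2016]** S. Gao, S. Jackson, B. Seward: *Group colorings and Bernoulli subflows.* Mem. Amer. Math. Soc. 241 (2016).

**[Glasner and Liu, 2026]** E. Glasner, C. Liu: *Comparison and almost finiteness for actions of amenable groups.* arXiv:2609.23702.

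**[Gonçalves, Öinert and Royer, 2014]** D. Gonçalves, J. Öinert, D. Royer: *Simplicity of partial skew group rings with applications to Leavitt path algebras and topological dynamics.* J. Algebra 420 (2014), 201–216.

**[Kechris, Solecki and Todorcevic, 1999]** A. S. Kechris, S. Solecki, S. Todorcevic: *Borel chromatic numbers.* Adv. Math. 141 (1999), 1–44.

**[Leavitt, 1962]** W. G. Leavitt: *The module type of a ring.* Trans. Amer. Math. Soc. 103 (1962), 113–130.

**[Wehrung, 1998]** F. Wehrung: *Embedding simple commutative monoids into simple refinement monoids.* Semigroup Forum 56 (1998), 104–129.

**[Wehrung, 2017]** F. Wehrung: *Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups.* Lecture Notes in Mathematics 2188, Springer, 2017.
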